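\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of Banecki's theorem]{A short proof of Banecki's theorem on retract rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14M20}
\keywords{retract rational variety, uniformly retract rational variety, blow-up}

\begin{document}

\begin{abstract}
Banecki showed that over an infinite field every nonsingular retract rational variety is uniformly retract rational. We give a short proof, in which a birational change of coordinates in the ambient affine space makes a rational retraction regular at a prescribed point.
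\end{abstract}
\maketitle

\section{Introduction}

We work over an infinite field $\K$ with the conventions of \cite{Banecki}. Thus a variety is a locally closed subset of a projective space over $\K$, its points are $\K$-points, and topological terms refer to the Zariski topology. A closed set $X\subset\K^n$ has ideal $\I(X)$, coordinate ring $\PP(X)$, and local ring $\PP(X)_p$ at a point $p$. Nonsingularity at $p$ means that this local ring is regular.

Gromov \cite[p.~885]{Gromov} asked whether a nonsingular rational variety can always be covered by open sets isomorphic to open subsets of an affine space. Replacing isomorphisms by retractions leads to the following two notions, due to Saltman \cite{Saltman} and Banecki \cite{BaneckiSW} respectively.

\begin{defi}
Consider the open subsets $V$ of a variety $X$ for which there are an open subset $U$ of some $\K^m$ and regular mappings $i:V\to U$ and $r:U\to V$ with $r\circ i=\id_V$. The variety $X$ is \emph{retract rational} if one of these subsets is dense, and \emph{uniformly retract rational} if they cover $X$.
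\end{defi}

In this setting the answer to Gromov's question is positive.

\begin{thm}[{Banecki \cite[Theorem 1.8]{Banecki}}]\label{main}
Over an infinite field, every nonsingular retract rational variety is uniformly retract rational.
\end{thm}

Banecki deduced that nonsingular rational complex projective varieties are algebraically elliptic \cite[Corollary 1.9]{Banecki}. Kaliman \cite{Kaliman} used the theorem to extend this to complete varieties.

We give a simpler proof of Theorem \ref{main}, based on the following idea. Locally $X$ is closed in $\K^n$, and there is a rational retraction $F=P/Q$ of $\K^n$ onto $X$. The numerators lie in the ideal of the divisor $D$ cut out on $X$ by $Q$. So if we blow up $\K^n$ along $D$, then $F$ becomes regular along the strict transform of $X$, which is a copy of $X$. The centre $D$ may be singular and nonreduced. Nevertheless, near a given point it has equations $w_1=\dots=w_c=q(x)=0$ in suitable birational coordinates $(x,w)$. The relevant chart of the blow-up is then an affine space again, given by the substitution
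\begin{equation*}
    w=q(x)z.
\end{equation*}
The proof consists of finding the coordinates (Lemma \ref{coordinates}) and making the substitution (Proposition \ref{substitution}). It uses no facts about blow-ups.

The only earlier proof known to us is that of \cite{Banecki}. There one builds a mapping $X\times\K^c\to\K^n$, \'etale at the given point, by means of a dimension count on a Grassmannian over the algebraic closure. One then approximates the projection to $X$ modulo a product of ideals by a germ defined on $\K^n$, proves that this perturbation preserves regularity, and descends regularity to $\K^n$ through formal completions. Our substitution is birational, so the auxiliary variety, the approximation of its projection and the descent all disappear. General position comes from a single Noether normalisation, applied to a cone.

Several ingredients are borrowed. The passage to a rational retraction of the ambient space is Banecki's. He also combines Noether normalisation with Nakayama's lemma and expands the denominator to first order \cite[Proposition 2.2 and Lemma 2.4]{Banecki}. Moving a centre into a coordinate subspace and then substituting $w=q(x)z$ is Gromov's way of treating blow-ups of affine space along \emph{nonsingular} centres; see \cite[p.~885]{Gromov} and \cite[Proposition 2.6]{BB}. Projections that embed a given divisor are familiar from Gabber's presentation lemma \cite[Section 3]{CHK}. What we add is the observation that Gromov's chart is still available for the centre $D$, and that it yields Theorem \ref{main} directly. None of these results is assumed below.

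\section{Preliminaries}

Put $S:=\K[u_1,\dots,u_n]$, $\m:=(u_1,\dots,u_n)$ and $R:=S_\m$. A letter such as $x$ or $w$ without an index stands for a tuple. Apart from basic dimension theory, we use three textbook facts.
\begin{enumerate}
    \item[(A)] If $H\subset S$ is a proper ideal and $d=\dim S/H$, then $S/H$ is a finite $\K[x_1,\dots,x_d]$-module for some linear forms $x_1,\dots,x_d$. This is Noether normalisation over an infinite field \cite[Chapter 5, Exercise 16]{AM}.
    \item[(B)] If $M$ is a finite module and $\mathfrak a$ is an ideal with $\mathfrak aM=M$, then $aM=0$ for some $a\in1+\mathfrak a$. This is Nakayama's lemma \cite[Corollary 2.5]{AM}.
    \item[(C)] An ideal of a regular local ring with regular quotient is generated by part of a regular system of parameters \cite[Proposition 2.2.4]{BH}.
\end{enumerate}

\begin{lem}\label{coordinates}
Let $X\subset\K^n$ be an irreducible closed set of dimension $d=n-c$ having the origin as a nonsingular point. Let $Q\in\m^2\setminus\I(X)$ and $J:=\I(X)+(Q)$. Then there are $x_1,\dots,x_d,w_1,\dots,w_c\in\m$ such that
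\begin{equation*}
    R=\K[x,w]_{(x,w)}\qquad\text{and}\qquad JR=(w,Q)R.
\end{equation*}
\end{lem}

The first equality says that $(x,w)$ is a birational change of coordinates on $\K^n$ which is biregular near the origin.

\begin{proof}
By (C), the ideal $\I(X)R$ is generated by polynomials $t_1,\dots,t_c\in\I(X)$ whose linear parts $y_1,\dots,y_c$ are linearly independent. Let $J^*$ be the kernel of
\begin{equation*}
    S\to(S/J)[\lambda],\qquad f(u)\mapsto f(\lambda u).
\end{equation*}
It consists of the polynomials whose homogeneous components all lie in $J$. As $S/J^*$ is a subalgebra of $(S/J)[\lambda]$ and $Q\notin\I(X)$, we have $\dim S/J^*\leq\dim S/J+1\leq d$. Hence the homogeneous ideal $H:=J^*\cap(y)$ satisfies $\dim S/H=d$. Choose linear forms $x_1,\dots,x_d$ for $H$ as in (A).

The graded algebra $S/(H+(x))$ is finite-dimensional over $\K$, so $H+(x)$ contains a power of $\m$. Since $H\subset(y)$, it follows that the $n$ forms $x,y$ are linear coordinates on $\K^n$. Since $H\subset J$, it also follows that the image of $\m$ in $S/(J+(x))$ is nilpotent. This image equals its own square, because $y_j-t_j\in\m^2$. Therefore
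\begin{equation}\label{fibre}
    \m=J+(x).
\end{equation}

The $\K[x]$-module $M:=S/(J+\K[x])$ is finite, being a quotient of $S/H$, and $M=(x)M$ by \eqref{fibre}. By (B) it is annihilated by some $a\in\K[x]$ with $a(0)=1$. So there are $b_1,\dots,b_c\in\K[x]$ with
\begin{equation*}
    w_j:=a(x)y_j-b_j(x)\in J.
\end{equation*}
Then $S[1/a]=\K[x,w][1/a]$, and localising at the origin gives $R=\K[x,w]_{(x,w)}$.

Finally, since $w_j\in JR=(t,Q)R$, we can write $w=At+Qh$ with a square matrix $A$ and a vector $h$ over $R$. Differentiate with respect to $y$ at the origin. As $Q\in\m^2$, we find that $A(0)$ is the identity matrix. Thus $A$ is invertible over $R$, and $(t,Q)R=(w,Q)R$.
\end{proof}

\section{Proof of the main theorem}

The substitution works for any rational mapping whose restriction to $X$ is regular at the point in question.

\begin{prop}\label{substitution}
Let $X\subset\K^n$ be an irreducible closed set having the origin as a nonsingular point. Let $F=P/Q:\K^n\dashrightarrow\K^k$, where $P_1,\dots,P_k\in S$ and $Q\in S\setminus\I(X)$, and suppose that $F|_X$ is regular at $0$. Then there are a birational mapping $\beta:\K^n\dashrightarrow\K^n$ and a regular germ $i:(X,0)\to\K^n$ such that $r:=F\circ\beta$ is regular at $i(0)$ and $r\circ i=F|_X$ near $0$.
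\end{prop}

\begin{proof}
If $X=\{0\}$, take $\beta=\id$ and let $i$ be the inclusion. Otherwise some $u_l$ lies outside $\I(X)$, and after multiplying $P$ and $Q$ by $u_l^2$ we have $Q\in\m^2$. From now on we use the coordinates $(x,w)$ of Lemma \ref{coordinates}. Put $q(x):=Q(x,0)$. Then $q(0)=0$ and
\begin{equation}\label{expansion}
    Q=q+\sum_j w_jQ_j,\qquad\text{where }Q_j\in R\text{ and }Q_j(0)=\frac{\partial Q}{\partial w_j}(0)=0.
\end{equation}

First restrict \eqref{expansion} to $X$. Since $w_j\in JR$, the function $Q|_X$ divides $w_j|_X$ in $\PP(X)_0$. So \eqref{expansion} shows that $q|_X$ is $Q|_X$ times a unit. In particular $q|_X$ is nonzero and divides every $w_j|_X$. Define
\begin{equation*}
    i:=(x,w/q)|_X,\qquad \beta(x,z):=(x,q(x)z).
\end{equation*}
The germ $i$ is regular at $0$, and $\beta$ is birational because $q\neq0$. The point $p:=i(0)$ has $x=0$, so $\beta$ is regular at $p$ and $\beta(p)=0$. Moreover $\beta\circ i$ is the inclusion of $X$ near $0$.

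Next compose \eqref{expansion} with $\beta$. As $w_j\circ\beta=qz_j$, we get
\begin{equation*}
    Q\circ\beta=q\cdot\Big(1+\sum_j z_j\,(Q_j\circ\beta)\Big),
\end{equation*}
and the second factor equals $1$ at $p$. Hence, in the local ring at $p$, the function $Q\circ\beta$ divides every $w_j\circ\beta$, and so it divides $f\circ\beta$ for every $f\in(w,Q)R=JR$. The regularity of $F|_X$ at $0$ means precisely that $P_1,\dots,P_k\in JR$. Therefore $r=(P\circ\beta)/(Q\circ\beta)$ is regular at $p$. Composing the identity $(Q\circ\beta)\,r=P\circ\beta$ with $i$ gives $Q|_X\cdot(r\circ i)=P|_X$, that is, $r\circ i=F|_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be nonsingular, let $V_0\subset X$ be open and dense, let $U_0\subset\K^m$ be open, and let $i_0:V_0\to U_0$ and $r_0:U_0\to V_0$ be regular with $r_0\circ i_0=\id_{V_0}$. Fix a point of $X$. The variety $X$ is irreducible, since it is the closure of $r_0(U_0)$. Replace $X$ by an affine neighbourhood $X'$ of the point, $V_0$ by $V_0\cap X'$, and $U_0$ by $r_0^{-1}(V_0\cap X')$. We may then assume that $X$ is closed in $\K^n$ and that the point is the origin.

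Near some point $v\in V_0$, write the coordinates of $i_0$ as quotients of polynomials with denominators nonzero at $v$. These formulas define a regular germ $(\K^n,v)\to U_0$. Its composition with $r_0$ is a rational mapping $F:\K^n\dashrightarrow X$ which is regular at $v$, and so has a denominator outside $\I(X)$. It satisfies $F|_X=\id_X$ as a rational mapping.

Apply Proposition \ref{substitution} to $F$. The mapping $r=F\circ\beta$ is regular on an open neighbourhood $W$ of $i(0)$ in $\K^n$. It maps $W$ into $X$, because $f\circ r=(f\circ F)\circ\beta=0$ for all $f\in\I(X)$. Choose an open neighbourhood $V$ of $0$ in $X$ on which $i$ is regular, takes values in $W$ and satisfies $r\circ i=\id$. Then $U:=(r|_W)^{-1}(V)$ is open in $\K^n$, and $i:V\to U$ and $r:U\to V$ are regular mappings with $r\circ i=\id_V$.
\end{proof}

\end{document}
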